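\documentclass[a4paper,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\EB}{E_N^{\mathrm{Bog}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short derivation of the Bogoliubov spectrum \\
in the two dimensional Gross-Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caraci, Cenatiempo and Schlein determined the low-lying eigenvalues of $N$
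repulsive bosons on the two-dimensional unit torus, for scattering lengths of
order $e^{-N}$. We give a short, self-contained proof of their theorem, and we
improve the error from $N^{-1/10+\delta}$ to $N^{-1/2}(\log N)^3$. Testing the
many-body equation against a two-body function, we show that the resolvent of the
Hamilton operator is close in norm to that of a Bogoliubov Hamiltonian. Upper and
lower bounds on all low-lying eigenvalues follow from this one estimate. We also
correct the formula for the ground state energy when the unscaled potential has
scattering length larger than one.
\end{abstract}

\section{Introduction}

According to Bogoliubov \cite{B}, a dilute Bose gas at low energy behaves like a
collection of independent quasi-particles, whose dispersion is linear at small
momenta. The obstacle to a proof is that the wave functions carry strong
correlations at short distances. In two dimensions these correlations are spread
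over many length scales, and the effective coupling depends only logarithmically
on the scale at which it is measured. The purpose of this paper is to use this
slow dependence to simplify the analysis.

We work on the torus $\Lambda=\bR^2/\bZ^2$, identified with $[-1/2,1/2)^2$, and
study the operator
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}V_N(x_i-x_j),
\qquad V_N(x)=e^{2N}V(e^Nx),
\end{equation}
on the space $L^2_s(\Lambda^N)$ of permutation symmetric functions. The potential
$V\ge0$ is radial, vanishes for $|x|>r_0$ and is not identically zero. Its
scattering length $\fa>0$ is given, for any $b>r_0$, by
\begin{equation}\label{eq:a}
\frac{2\pi}{\log(b/\fa)}=\min\Big\{\int_{|x|\le b}\Big(|\nabla f|^2
+\frac12V|f|^2\Big)dx\;:\;f=1\text{ on }|x|=b\Big\}.
\end{equation}
Thus $V_N$ has scattering length $e^{-N}\fa$; this is the Gross-Pitaevskii
scaling.

Let $\Lambda^*=2\pi\bZ^2$, $\Lambda^*_+=\Lambda^*\setminus\{0\}$ and
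$\omega_p=\sqrt{|p|^4+8\pi p^2}$. We denote by $0=\mu_0<\mu_1\le\mu_2\le\dots$ the
numbers
\begin{equation}\label{eq:mu}
\sum_{p\in\Lambda_+^*}n_p\,\omega_p,\qquad n_p\in\{0,1,2,\dots\},\quad
n_p\neq0\text{ for finitely many }p,
\end{equation}
listed with multiplicity. With the Bessel function $J_0$, we set
\begin{equation}\label{eq:EB}
\begin{split}
\EB={}&2\pi(N-1)+\pi^2\fa^2+\frac12\sum_{p\in\Lambda_+^*}
\Big[\omega_p-p^2-4\pi+\frac{(4\pi)^2}{2p^2}\big(1-J_0(|p|\fa)\big)\Big]\\
&-2\pi\sum_{n\in\bZ^2:\,0<|n|<\fa}\log\frac{\fa}{|n|}\,.
\end{split}
\end{equation}
The last sum is empty if $\fa\le1$. We prove the following statement.

\begin{theorem}\label{thm:main}
Let $0\neq V\in L^2(\bR^2)$ be non-negative, radial and compactly supported. Let
$E_N$ be the ground state energy of $H_N$, and let
$0=\lambda_0\le\lambda_1\le\dots$ be the eigenvalues of $H_N-E_N$, listed with
multiplicity. There is a constant $C$, depending only on $V$, such that for all
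large $N$
\begin{equation}\label{eq:main1}
|E_N-\EB|\le C\,\frac{(\log N)^3}{\sqrt N}
\end{equation}
and, for every $\zeta>0$ and every $j$ with $\lambda_j\le\zeta$,
\begin{equation}\label{eq:main2}
|\lambda_j-\mu_j|\le C\,\frac{(\log N)^3}{\sqrt N}\,(1+\zeta^2).
\end{equation}
The bound \eqref{eq:main2} also holds whenever $\mu_j\le\zeta\le N^{1/4}$.
\end{theorem}

\noindent{\it Remarks.}
\begin{enumerate}[i)]
\item The result is due to Caraci, Cenatiempo and Schlein
\cite[Theorem 1.1]{CCS2}. They assume $V\in L^3(\bR^2)$, which for compact support
implies $V\in L^2(\bR^2)$, and they obtain the errors $\cO(N^{-1/10+\delta})$ in
\eqref{eq:main1} and $\cO(N^{-1/10+\delta}(1+\zeta^{17}))$ in \eqref{eq:main2},
for any $\delta>0$.

\item The energy in \cite[Theorem 1.1]{CCS2} is the first line of \eqref{eq:EB}.
For $\fa>1$ the second line is not zero, so that formula has to be corrected. The
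discrepancy arises from a lattice sum which is treated in \cite{CCS2} as
independent of a radius; by Lemma \ref{lm:scat} iii) below, this is true only for
radii up to one. The same lemma shows that, for every $\fa>0$,
\[
\EB=2\pi(N-1)+2\pi\log\fa+\pi^2+\frac12\sum_{p\in\Lambda_+^*}
\Big[\omega_p-p^2-4\pi+\frac{(4\pi)^2}{2p^2}\big(1-J_0(|p|)\big)\Big].
\]
This is the alternative expression in \cite[Remark iv)]{CCS2}, which is therefore
correct as it stands.

\item In the thermodynamic limit, the energy of the two dimensional gas is known
to first order from \cite{LY} and to second order from \cite{FGJMO}. An upper
bound on the free energy containing the Bogoliubov dispersion was recently
obtained in \cite{HJ}.

\item Two features of \eqref{eq:H} are essential for our proof. Momentum cutoffs
of polynomial size cost only factors $\log N$, which fails in three dimensions.
Moreover the effective coupling is $4\pi$ for every $V$, well below the gap
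$4\pi^2$ of the Laplacian. The second fact is used only in Prop.~\ref{prop:apriori}.
For scattering lengths $e^{-N/s}\fa$ with $s$ large, which lie outside
Theorem~\ref{thm:main}, that step would require a separate proof of condensation.
\end{enumerate}

To our knowledge, the only earlier proof is the one in \cite{CCS2}, which follows
the strategy developed for three dimensions in \cite{BBCS}. It conjugates $H_N$
with exponentials of quadratic, cubic and quartic expressions in creation and
annihilation operators. The analysis of the first two conjugations and a
condensation estimate are imported from \cite{CCS1}. Upper and lower bounds are
derived from two different quadratic Hamiltonians, the lower bounds after a
localization in the number of excitations. In three dimensions, the conjugations
have been streamlined in \cite{HST}, and in \cite{Br} an algebraic change of
variables takes their place; these two works also use localization.

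Our proof needs no renormalizing conjugation, no localization and no trial
states, and it uses no result of \cite{CCS1,CCS2}. Let $A$ be $H_N$, and let $B$
be a Bogoliubov Hamiltonian with momentum cutoff $M=N^4$, both shifted so that
their spectra start at a height of order $\log N$. Regarding them as operators in
the same Fock space, we show that
\begin{equation}\label{eq:idea}
|\langle A\psi,\xi\rangle-\langle\psi,B\xi\rangle|
\le C\,\frac{\log N}{\sqrt N}\,\|A\psi\|\,\|B\xi\|.
\end{equation}
It follows that $A^{-1}-B^{-1}$ is small in norm, and the min-max principle gives
the theorem. The quadratic forms of $A$ and $B$ are far from each other, but in
\eqref{eq:idea} each vector is only measured with its own operator.

Two observations lead to \eqref{eq:idea}. First, testing $H_N\psi$ against a
rapidly oscillating two-body function shows that $V_N$ can be replaced by a
multiple of a delta function, cut off at any momentum $\kappa$ of polynomial size.
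The error carries a factor $1/\kappa$, so crude estimates losing powers of $N$ are
sufficient. Second, the new coupling is $4\pi/N$ to leading order for all such
$\kappa$, so different terms may be given different cutoffs. We use $\kappa=M$ for
pairs coming from the condensate and $\kappa=M^2$ for all other pairs. The cubic
and quartic terms are then negligible by the Cauchy-Schwarz inequality.

Several ingredients are borrowed. Prop.~\ref{prop:apriori} adapts the completion
of the square of Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT}, itself
inspired by \cite{BFS}. Lemma \ref{lm:test} is an instance of Tartar's method of
oscillating test functions, as used for perforated domains in \cite{CM}. Cutoff
dependent couplings and resolvent limits are standard for two dimensional point
interactions at fixed $N$, see \cite{DR,GH}, and scattering problems on the torus
appear in \cite{HST,Br}. Pairing a many-body vector with a Bogoliubov vector, and
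placing the stronger norm on the latter, is familiar from the time-dependent
problem \cite{NN}. Bounds like Lemma \ref{lm:moment} go back to \cite{S}.

In Sect.~\ref{sec:apriori} we introduce the effective couplings and prove
condensation. The replacement of $V_N$ by a contact interaction is carried out in
Sect.~\ref{sec:contact}. Sect.~\ref{sec:quad} contains the proof of
\eqref{eq:idea}, and Sect.~\ref{sec:proof} that of Theorem \ref{thm:main}. The
two-body computations are collected in Appendix \ref{app}.

\section{Effective Couplings and A-Priori Bounds}\label{sec:apriori}

From now on $N$ is large, constants $C$ depend only on $V$, momenta belong to
$\Lambda^*$, and
\[
\ell=\log N,\qquad M=N^4,\qquad R=M^2.
\]
We abbreviate $V_{ij}=V_N(x_i-x_j)$ and note that $\|V_N\|_1=\|V\|_1$. Since
$V\in L^2$, the operator $H_N$ is self-adjoint on the symmetric functions in
$H^2(\Lambda^N)$, and it has compact resolvent.

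Let $a_p^*,a_p$ be the creation and annihilation operators of the plane wave
$e^{ip\cdot x}$. The partial Fourier coefficients of $\psi\in L^2_s(\Lambda^N)$
are
\begin{equation}\label{eq:coef}
\psi_{p,q}:=\int e^{-ip\cdot x_1-iq\cdot x_2}\,\psi\,dx_1dx_2
=\frac{a_pa_q\psi}{\sqrt{N(N-1)}}\,.
\end{equation}
Let $\cF_+$ be the bosonic Fock space over the modes $p\ne0$, and let
$\cF_M\subset\cF_+$ be the subspace in which only modes with $|p|\le M$ are
occupied. On $\cF_+$ we consider the commuting operators
\[
\cN_+=\sum_{p\ne0}a_p^*a_p,\qquad
\cK_R=\sum_{p\ne0}\min(p^2,R^2)\,a_p^*a_p,\qquad
\cK=\sum_{p\ne0}p^2a_p^*a_p .
\]
They satisfy $\cN_+\le\cK_R\le\cK$, and $\cK_R=\cK$ on $\cF_M$. As in \cite{LNSS},
we identify $L^2_s(\Lambda^n)$ with the subspace $\cF_+^{\le n}$ on which
$\cN_+\le n$, by omitting the occupation number of the zero mode. This leaves the
operators $a_p$ with $p\neq0$ unchanged, while $a_0$ acts on $n$-particle vectors
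as $\sqrt{n-\cN_+}$.

The Green function of the torus, $G(x)=\sum_{p\ne0}e^{ip\cdot x}/p^2$, satisfies
$-\Delta G=\sum_{n\in\bZ^2}\delta(\cdot-n)-1$. Hence there is a constant $c_G$
such that
\begin{equation}\label{eq:G}
G(x)=-\frac1{2\pi}\log|x|+c_G+\cO(|x|)\qquad\text{as }x\to0 .
\end{equation}
For $0\le\kappa\le R$ we define the truncated delta function $\delta_\kappa$ and
the effective coupling $g_\kappa$ by
\begin{equation}\label{eq:g}
\delta_\kappa(x)=\sum_{|p|\le\kappa}e^{ip\cdot x},\qquad
\frac1{g_\kappa}=\frac{N-\log\fa}{4\pi}+\frac{c_G}2
-\sum_{0<|p|\le\kappa}\frac1{2p^2}\,.
\end{equation}
Since $\sum_{0<|p|\le R}|p|^{-2}\le C\ell$, we have
\begin{equation}\label{eq:g-size}
|Ng_\kappa-4\pi|\le C\ell/N\qquad(0\le\kappa\le R).
\end{equation}

Let $u$ be the radial solution of $(-2\Delta+V_N)u=0$ on $\bR^2$ which equals
$(4\pi)^{-1}\log(e^N|x|/\fa)$ for $|x|\ge r_0e^{-N}$. We regard $\rho=V_Nu$ as a
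function on $\Lambda$, with real Fourier coefficients $\widehat\rho(p)$. All we
need to know about the two-body problem is contained in the following lemma,
whose proof is given in Appendix \ref{app}.

\begin{lemma}\label{lm:scat}
\begin{enumerate}[i)]
\item We have $|\widehat\rho(p)|\le\widehat\rho(0)=1$ and
\[
\int V_Nu^2\,dx=\frac1{g_0}-\sum_{p\ne0}\frac{\widehat\rho(p)^2}{2p^2}
+\cO(e^{-N}).
\]
\item For $1\le\kappa\le R$ there is $w_\kappa\in H^2(\Lambda)$ with
$\|w_\kappa\|_2\le C/(N\kappa)$ and
\[
(-2\Delta+V_N)w_\kappa=g_\kappa\delta_\kappa-V_N+r_\kappa,\qquad
|r_\kappa|\le e^{-N/2}(1+V_N).
\]
\item For every $t>0$,
\[
2\pi\log t-4\pi^2c_G=\pi^2t^2-4\pi^2\sum_{p\ne0}\frac{J_0(t|p|)}{p^2}
-2\pi\sum_{n\in\bZ^2:\,0<|n|<t}\log\frac t{|n|}\,.
\]
\end{enumerate}
\end{lemma}

Part i) yields Bose-Einstein condensation, together with control of the kinetic
energy up to momenta of size $R$.

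\begin{prop}\label{prop:apriori}
We have $H_N\ge2\pi N+\frac18\cK_R-C\ell$.
\end{prop}

\begin{proof}
Let $g=g_0$ and let $\psi\in D(H_N)$ be normalized. Following \cite{NNRT}, we
expand
\[
\binom N2\int V_{12}\,\big|\psi-g\,u(x_1-x_2)\,\psi_{0,0}\big|^2\ge0 .
\]
By \eqref{eq:coef} and Lemma \ref{lm:scat} i), the result is
\[
\sum_{i<j}\langle\psi,V_{ij}\psi\rangle\ge
\Big(\frac g2+\sum_{p\ne0}\frac{g^2\widehat\rho(p)^2}{4p^2}\Big)\|a_0^2\psi\|^2
+g\sum_{p\ne0}\widehat\rho(p)\Re\langle a_{-p}^*a_0^2\psi,a_p\psi\rangle-C .
\]
Set $m_p=\frac12\min(p^2,R^2)$ and $t_p=p^2-m_p\ge p^2/2$. Since
$\|a_{-p}^*a_0^2\psi\|^2\le\|a_0^2\psi\|^2+N^2\|a_{-p}\psi\|^2$, we have
\[
g\,\big|\widehat\rho(p)\langle a_{-p}^*a_0^2\psi,a_p\psi\rangle\big|
\le t_p\|a_p\psi\|^2+\frac{g^2\widehat\rho(p)^2}{4t_p}
\big(\|a_0^2\psi\|^2+N^2\|a_{-p}\psi\|^2\big).
\]
We add the kinetic energy and use
$N(N-1)-2N\cN_+\le(a_0^*)^2a_0^2\le N^2$. This gives
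\[
\langle\psi,H_N\psi\rangle\ge\frac g2N(N-1)
+\sum_{p\ne0}\Big(m_p-gN-\frac{g^2N^2}{2p^2}\Big)\|a_p\psi\|^2
-\frac{g^2N^2}4\sum_{p\ne0}\Big(\frac1{t_p}-\frac1{p^2}\Big)-C .
\]
The first term is $2\pi N+\cO(\ell)$, and the last sum is at most
$\sum_{p\neq0}2m_p/|p|^4\le C\ell$. Finally, $p^2\ge4\pi^2$ and $gN\to4\pi$ imply
that, for large $N$,
\[
gN+\frac{g^2N^2}{2p^2}\le4\pi+2+o(1)<14.7<\frac32\pi^2\le\frac34m_p .
\]
The coefficient of $\|a_p\psi\|^2$ is therefore at least $m_p/4$.
\end{proof}

\section{Reduction to a Contact Interaction}\label{sec:contact}

We now compute the matrix elements of $H_N$ between a vector in its domain and a
trigonometric polynomial. We say that a trigonometric polynomial has degree at
most $m$ if it only contains momenta $|p|\le m$, in each variable. The tool is the
following lemma, which is proved in Sect.~\ref{sub:test}.

\begin{lemma}\label{lm:test}
Let $1\le\kappa\le R$ and $\psi\in D(H_N)$. Let $\chi(x_2,\dots,x_N)$ be a
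trigonometric polynomial of degree at most $2M$, not necessarily symmetric. Then
\[
\big|\big\langle\psi,(V_N-g_\kappa\delta_\kappa)(x_1-x_2)\,\chi\big\rangle\big|
\le\frac{C\sqrt\ell}{\kappa}\,\|(H_N+1)\psi\|\,\|\chi\|_{H^1}.
\]
\end{lemma}

To write the resulting interaction in second quantized form, we introduce
\[
P=\sum_{0<|p|\le M}a_pa_{-p},\qquad
Q_k=\sum_{0<|p|\le R,\;p\ne k}a_pa_{k-p}\quad(k\in\Lambda^*).
\]
These operators annihilate two excitations, and $Q_0=P$ on $\cF_M$.

\begin{prop}\label{prop:contact}
Let $\psi\in D(H_N)$ and $\phi\in\cF_M\cap\cF_+^{\le N}$. Then
\[
\big|\langle H_N\psi,\phi\rangle-\langle\psi,\cK\phi\rangle-W(\psi,\phi)\big|
\le\frac{C\sqrt\ell}{N^2}\,\|(H_N+1)\psi\|\,\|(\cK+1)^{1/2}\phi\|,
\]
where, with $\psi$ and $\phi$ viewed as $N$-particle vectors,
\begin{equation}\label{eq:W}
\begin{split}
W(\psi,\phi)={}&\frac{g_M}2\big\langle(a_0^2+P)\psi,a_0^2\phi\big\rangle
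+\frac{g_R}2\big\langle(a_0^2+Q_0)\psi,P\phi\big\rangle\\
&+\frac{g_R}2\sum_{k\ne0}
\big\langle(2a_0a_k+Q_k)\psi,(2a_0a_k+Q_k)\phi\big\rangle .
\end{split}
\end{equation}
\end{prop}

\begin{proof}
The function $\phi$ is a symmetric trigonometric polynomial of degree at most $M$,
with $\|\phi\|_{H^1}=\|(\cK+1)^{1/2}\phi\|$. We may assume
$\|(H_N+1)\psi\|=\|\phi\|_{H^1}=1$. By symmetry, the quantity to be compared with
$W(\psi,\phi)$ is $\binom N2\langle\psi,V_{12}\phi\rangle$. Let
\[
\chi(x_2,\dots,x_N)=\phi(x_2,x_2,x_3,\dots,x_N).
\]
Every $f$ of degree at most $M$ satisfies $\sup_{x_1}|f|^2\le CM^2\int|f|^2dx_1$.
Applying this to $\phi$ and to its first derivatives, and recalling that $V_N$ has
range $r_0e^{-N}$, we find
\[
\|\chi\|_{H^1}\le CM,\qquad\int V_{12}|\phi-\chi|^2\le CM^2e^{-2N}.
\]
Since $\langle\psi,V_{12}\psi\rangle\le1$, the second bound allows us to replace
$\phi$ by $\chi$, with an exponentially small error.

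We split $\chi=\chi'+\chi''$ with $\chi'=\phi_{0,0}$, so that
$\|\chi'\|_{H^1}\le1$ and $\|\chi''\|_{H^1}\le CM$. We apply Lemma~\ref{lm:test}
to $\chi'$ with $\kappa=M$, and to $\chi''$ with $\kappa=R=M^2$. We obtain
\begin{equation}\label{eq:two}
\langle\psi,V_{12}\phi\rangle=g_M\langle\psi,\delta_M(x_1-x_2)\chi'\rangle
+g_R\langle\psi,\delta_R(x_1-x_2)\chi''\rangle+\cO(\sqrt\ell/M).
\end{equation}
After multiplication by $\binom N2$, the error is $\cO(\sqrt\ell/N^2)$.

It remains to identify the main terms. For any function $f(x_3,\dots,x_N)$,
\[
\big\langle\psi,\delta_\kappa(x_1-x_2)e^{ik\cdot x_2}f\big\rangle
=\sum_{|p|\le\kappa}\langle\psi_{p,k-p},f\rangle .
\]
By \eqref{eq:coef}, the term containing $\chi'$ gives the first term in
\eqref{eq:W}. The coefficient of $e^{ik\cdot x_2}$ in $\chi$ is
$\sum_p\phi_{p,k-p}$. Hence its coefficient in $\sqrt{N(N-1)}\,\chi''$ is $P\phi$
for $k=0$ and $(2a_0a_k+Q_k)\phi$ for $k\ne0$, and it vanishes for $|k|>2M$.
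Finally, $\sum_{|p|\le R}a_pa_{k-p}$ equals $a_0^2+Q_0$ for $k=0$ and
$2a_0a_k+Q_k$ for $0<|k|\le2M$. This gives the other terms in \eqref{eq:W}.
\end{proof}

\subsection{The oscillating test function}\label{sub:test}

\begin{proof}[Proof of Lemma \ref{lm:test}]
We may assume $\|(H_N+1)\psi\|=\|\chi\|_{H^1}=1$. Then
\begin{equation}\label{eq:psi-en}
\|H_N\psi\|\le1,\qquad
\|\psi\|_{H^1}^2+\sum_{i<j}\langle\psi,V_{ij}\psi\rangle\le1 .
\end{equation}
Let $w=w_\kappa(x_1-x_2)$, with $w_\kappa$ from Lemma \ref{lm:scat} ii). The
product rule gives
\[
-\sum_{j=1}^N\Delta_j(w\chi)=-2(\Delta w_\kappa)(x_1-x_2)\chi
+\nabla_1\cdot(w\nabla_2\chi)-\sum_{j\ge2}\nabla_j\cdot(w\nabla_j\chi).
\]
We pair $H_N\psi$ with $w\chi\in H^2(\Lambda^N)$, integrate by parts and insert the
equation for $w_\kappa$:
\begin{equation}\label{eq:test}
\begin{split}
\big\langle\psi,(V_N-g_\kappa\delta_\kappa)(x_1-x_2)\chi\big\rangle
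={}&-\langle H_N\psi,w\chi\rangle-\langle\nabla_1\psi,w\nabla_2\chi\rangle
+\sum_{j\ge2}\langle\nabla_j\psi,w\nabla_j\chi\rangle\\
&+\langle\psi,r_\kappa(x_1-x_2)\chi\rangle
+\sum_{i<j,\;j\ge3}\langle\psi,V_{ij}\,w\chi\rangle .
\end{split}
\end{equation}
If $f$ does not depend on $x_1$, then $\|wf\|=\|w_\kappa\|_2\|f\|$. By
\eqref{eq:psi-en}, the first three terms on the right are therefore bounded by
$\|w_\kappa\|_2$ each. The fourth is at most
\[
e^{-N/2}\langle\psi,(1+V_{12})\psi\rangle^{1/2}\,\|1+V_N\|_1^{1/2}\,\|\chi\|
\le Ce^{-N/2}.
\]
For the last term, the Cauchy-Schwarz inequality in momentum space gives
\[
\sup_{x_j}|\chi|^2\le\sum_{|p|\le2M}\frac1{1+p^2}
\int\big(|\chi|^2+|\nabla_j\chi|^2\big)dx_j ,
\]
and the sum over $p$ is at most $C\ell$. For $j\ge3$ the factor $w$ does not depend
on $x_j$. Integrating first over $x_j$ and then over $x_1$, we get
$\int V_{ij}|w\chi|^2\le C\ell\|w_\kappa\|_2^2$. There are fewer than $N^2$ pairs.
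By Cauchy-Schwarz and \eqref{eq:psi-en}, the last term in \eqref{eq:test} is thus
at most $CN\sqrt\ell\,\|w_\kappa\|_2\le C\sqrt\ell/\kappa$.
\end{proof}

\section{Comparison with a Quadratic Hamiltonian}\label{sec:quad}

If we replace $a_0$ by $\sqrt N$ in the terms of \eqref{eq:W} that are quadratic
in the excitations, and expand $(a_0^*)^2a_0^2$ to first order in $\cN_+$, we are
led to the operator
\[
\bH=\cK+4\pi\cN_++2\pi(P+P^*)\qquad\text{on }\cF_M .
\]
We collect its properties in Sect.~\ref{sub:diag}, and we compare it with $H_N$ in
Sect.~\ref{sub:err}.

\subsection{Diagonalization}\label{sub:diag}

We recall Bogoliubov's formula \cite{B} for finitely many coupled oscillators. If
$F_p=F_{-p}>4\pi$, then $\sum_pF_pa_p^*a_p+2\pi(P+P^*)$, acting on $\cF_M$, is
unitarily equivalent to
\[
\sum_{0<|p|\le M}\sqrt{F_p^2-(4\pi)^2}\;a_p^*a_p
-\frac12\sum_{0<|p|\le M}\Big(F_p-\sqrt{F_p^2-(4\pi)^2}\Big).
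\]
The choice $F_p=p^2+4\pi$ shows that $\bH$ has ground state energy
\[
e_M=\frac12\sum_{0<|p|\le M}(\omega_p-p^2-4\pi)\le0,
\]
and that the eigenvalues of $\bH-e_M$ are the sums \eqref{eq:mu} with $n_p=0$ for
$|p|>M$. Let $\cD$ be the linear span of the eigenvectors. In the Schr\"odinger
representation these are polynomials times a Gaussian, so they lie in the domain
of every power of $\cN_+$. The choice $F_p=p^2/2+4\pi$, together with
$F-\sqrt{F^2-c^2}\le c^2/F$, gives
\begin{equation}\label{eq:H-low}
\bH\ge\tfrac12\cK-C\ell .
\end{equation}
The logarithmic divergence of $e_M$ cancels against the one contained in $g_M$.

\begin{lemma}\label{lm:const}
Let $E_*=\frac12g_MN(N-1)+e_M$. Then $|E_*-\EB|\le C\ell^2/N$.
\end{lemma}

\begin{proof}
By \eqref{eq:g}, $g_M=4\pi/(N-s)$ with
$s=\log\fa-2\pi c_G+2\pi\sum_{0<|p|\le M}|p|^{-2}=\cO(\ell)$. Thus
$\frac12g_MN(N-1)=2\pi(N-1)+2\pi s+\cO(\ell^2/N)$, and
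\[
E_*=2\pi(N-1)+2\pi\log\fa-4\pi^2c_G
+\frac12\sum_{0<|p|\le M}\Big[\omega_p-p^2-4\pi+\frac{(4\pi)^2}{2p^2}\Big]
+\cO(\ell^2/N).
\]
The summand is $\cO(|p|^{-4})$, so removing the cutoff costs $\cO(M^{-2})$. Now
apply Lemma~\ref{lm:scat}~iii) with $t=\fa$.
\end{proof}

In particular, $E_*=2\pi N+\cO(1)$. We define
\[
A=H_N-E_*+\tau\quad\text{on }\cF_+^{\le N},\qquad
B=\bH-e_M+\tau\quad\text{on }\cF_M,\qquad\tau=C_0\ell .
\]
By Prop.~\ref{prop:apriori} and \eqref{eq:H-low}, we can fix the constant $C_0$ so
that
\begin{equation}\label{eq:AB}
A\ge\tfrac18\cK_R+\ell,\qquad B\ge\tfrac12\cK+\ell .
\end{equation}
Error terms will be measured in the norm
\[
\|\eta\|_*^2=\langle\eta,(\cK_R\,\cN_++\ell^2)\eta\rangle .
\]
The next lemma is the only bound on a higher moment that we need, and it only
concerns the quadratic Hamiltonian.

\begin{lemma}\label{lm:moment}
For all $\xi\in\cD$ we have $\|\xi\|_*\le C\|B\xi\|$.
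\end{lemma}

\begin{proof}
For $0<|q|\le M$ we have $[a_q,B]=(q^2+4\pi)a_q+4\pi a_{-q}^*$. Hence
\[
\sum_q\langle a_q\xi,Ba_q\xi\rangle+\langle\xi,\bH\xi\rangle
=\Re\langle\cN_+\xi,B\xi\rangle .
\]
On the left we use \eqref{eq:AB}, \eqref{eq:H-low} and
$\sum_qa_q^*\cK a_q=\cK(\cN_+-1)$. This gives
\[
\tfrac12\langle\xi,\cK\cN_+\xi\rangle\le\|\cN_+\xi\|\,\|B\xi\|+C\ell\|\xi\|^2 .
\]
The claim follows, because $\cN_+^2\le\cK\cN_+$ and $\ell\|\xi\|\le\|B\xi\|$.
\end{proof}

\subsection{Bounds on the error terms}\label{sub:err}

We can now prove \eqref{eq:idea}. The inner products in the statement are those of
$\cF_+$.

\begin{prop}\label{prop:compare}
For all $\psi\in D(H_N)$ and $\xi\in\cD$,
\[
|\langle A\psi,\xi\rangle-\langle\psi,B\xi\rangle|
\le\frac{C\ell}{\sqrt N}\,\|A\psi\|\,\|B\xi\| .
\]
\end{prop}

\begin{proof}
We may assume $\|A\psi\|=\|B\xi\|=1$. Let $\phi=\mathbf 1(\cN_+\le N)\xi$, so that
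$\langle A\psi,\xi\rangle=\langle A\psi,\phi\rangle$. From \eqref{eq:AB}, from
$\psi\in\cF_+^{\le N}$ and from Lemma \ref{lm:moment} we get
\begin{equation}\label{eq:norms}
\|\cK_R^{1/2}\psi\|\le C,\qquad\|\psi\|_*\le C\sqrt N,\qquad
\|\phi\|_*\le\|\xi\|_*\le C .
\end{equation}
Moreover $\|(H_N+1)\psi\|\le CN$ and $\|(\cK+1)^{1/2}\phi\|\le\|\phi\|_*$, so the
error in Prop.~\ref{prop:contact} is $\cO(\sqrt\ell/N)$.

On $N$-particle vectors we have $a_0^2=\theta(\cN_+)$, with
$\theta(n)=\sqrt{(N-n)(N-n-1)}$, and
$\sum_{k\ne0}(a_0a_k)^*a_0a_k=\cN_+(N-\cN_+)$. Multiplying out \eqref{eq:W}, we
therefore obtain
\[
\langle A\psi,\xi\rangle-\langle\psi,B\xi\rangle
=\sum_{i=1}^5Z_i+\cO(\sqrt\ell/N),
\]
where
\begin{align*}
Z_1&=\Big\langle\psi,\Big[(2Ng_R-Ng_M-4\pi)\cN_+
+\frac{g_M}2\cN_+(\cN_++1)-2g_R\cN_+^2\Big]\phi\Big\rangle,\\
Z_2&=\Big\langle P\psi,\Big[\frac{g_M}2\theta(\cN_+)-2\pi\Big]\phi\Big\rangle
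+\Big\langle\Big[\frac{g_R}2\theta(\cN_+)-2\pi\Big]\psi,P\phi\Big\rangle,\\
Z_3&=g_R\sum_{k\ne0}\big[\langle a_0a_k\psi,Q_k\phi\rangle
+\langle Q_k\psi,a_0a_k\phi\rangle\big],\\
Z_4&=\frac{g_R}2\sum_{k\in\Lambda^*}\langle Q_k\psi,Q_k\phi\rangle,
\qquad\qquad Z_5=-2\pi\langle\psi,P(\xi-\phi)\rangle .
\end{align*}
To estimate these terms we use the two bounds
\begin{equation}\label{eq:Q}
\|(\cN_++\ell)\eta\|\le2\|\eta\|_*,\qquad
\|P\eta\|^2+\sum_{k\in\Lambda^*}\|Q_k\eta\|^2
\le C\ell\,\langle\eta,\cK_R\,\cN_+\eta\rangle .
\end{equation}
The first follows from $\cN_+\le\cK_R$. For the second, we sum the inequality
\[
\|Q_k\eta\|^2\le\Big(\sum_{0<|p|\le R}\frac1{p^2}\Big)
\sum_{0<|p|\le R,\;p\neq k}p^2\|a_pa_{k-p}\eta\|^2
\]
over $k$; the operator $P$ is treated like $Q_0$.

By \eqref{eq:g-size}, the bracket in $Z_1$ is at most $C(\cN_++\ell)^2/N$ in
absolute value. Since $|\theta(n)-N|\le n+1$ for $0\le n\le N$, the brackets in
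$Z_2$ are at most $C(\cN_++\ell)/N$ in absolute value. With \eqref{eq:Q} and
\eqref{eq:norms}, we conclude that
\[
|Z_1|+|Z_2|+|Z_4|\le\frac{C\ell}N\,\|\psi\|_*\|\phi\|_*\le\frac{C\ell}{\sqrt N}.
\]
In the cubic term $Z_3$ we move half a power of $\cN_+$ from $\psi$ to $\phi$.
Since $Q_k$ lowers $\cN_+$ by two and $a_0a_k$ lowers it by one,
\[
\langle Q_k\psi,a_0a_k\phi\rangle
=\big\langle Q_k(\cN_++1)^{-1/2}\psi,\,a_0a_k(\cN_++2)^{1/2}\phi\big\rangle .
\]
Using $\sum_{k\ne0}\|a_0a_k\eta\|^2\le N\|\cN_+^{1/2}\eta\|^2$ and \eqref{eq:Q},
we find
\[
|Z_3|\le C\sqrt{\ell/N}\,\Big(\|\cN_+^{1/2}\psi\|\,\|\phi\|_*
+\|\cK_R^{1/2}\psi\|\,\|(\cN_++2)\phi\|\Big)\le C\sqrt{\ell/N}.
\]
Finally, $P(\xi-\phi)$ belongs to the subspace on which $\cN_+\ge N-1$. Hence
\[
|Z_5|\le CN^{-1/2}\|\cN_+^{1/2}\psi\|\,\sqrt\ell\,\|\xi\|_*\le C\sqrt{\ell/N}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

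Let $\Pi_A$ and $\Pi_B$ be the orthogonal projections onto $\cF_+^{\le N}$ and
$\cF_M$. We extend $A^{-1}$ and $B^{-1}$ by zero to non-negative compact operators
on $\cF_+$. Take $\psi=A^{-1}f$ and $\xi=B^{-1}f'$ in Prop.~\ref{prop:compare},
with $f\in\cF_+$ and with $f'$ in the dense subspace $\cD+\cF_M^\perp$. We obtain
\[
\|\Pi_AB^{-1}-A^{-1}\Pi_B\|\le C\ell/\sqrt N .
\]
The projections can be removed. Indeed, by Lemma \ref{lm:moment} and by
$\cK\le H_N\le CNA$,
\[
\|(1-\Pi_A)\xi\|\le\frac{\|\cN_+\xi\|}N\le\frac CN\|f'\|,\qquad
\|(1-\Pi_B)\psi\|\le\frac{\|\cK^{1/2}\psi\|}M\le\frac{C\sqrt N}M\|f\| .
\]
Thus, for a constant $C_1\ge1$,
\begin{equation}\label{eq:res}
\|A^{-1}-B^{-1}\|\le\varepsilon:=C_1\ell/\sqrt N .
\end{equation}

Let $\alpha_0\le\alpha_1\le\dots$ and $\beta_0\le\beta_1\le\dots$ be the
eigenvalues of $A$ and $B$. By \eqref{eq:res} and the min-max principle,
$|\alpha_j^{-1}-\beta_j^{-1}|\le\varepsilon$ for all $j$. Set
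$s_j=\min(\alpha_j,\beta_j)$. Then
\begin{equation}\label{eq:ev}
s_j\le\frac1{2\varepsilon}\quad\Longrightarrow\quad
\max(\alpha_j,\beta_j)\le2s_j\quad\text{and}\quad
|\alpha_j-\beta_j|\le2\varepsilon s_j^2 .
\end{equation}
For $j=0$ we have $\alpha_0=E_N-E_*+\tau$ and $\beta_0=\tau$. So
\eqref{eq:ev} applies, and it gives $\alpha_0\le2\tau$ and
$|E_N-E_*|\le2\varepsilon\tau^2$. Together with Lemma \ref{lm:const}, this proves
\eqref{eq:main1}.

We turn to the excited eigenvalues. Clearly $\alpha_j=\lambda_j+\alpha_0$. A sum
\eqref{eq:mu} which does not exceed $M^2$ involves only modes with $|p|\le M$.
Hence $\beta_j=\mu_j+\tau$ as soon as $\beta_j\le M^2$ or $\mu_j\le M^2$. If
$s_j\le1/(2\varepsilon)$, then $\beta_j\le1/\varepsilon\le M^2$, and \eqref{eq:ev}
yields
\[
|\lambda_j-\mu_j|\le|\alpha_j-\beta_j|+|\alpha_0-\beta_0|
\le2\varepsilon(s_j^2+\tau^2).
\]
Under either hypothesis of the theorem we have $s_j\le\zeta+2\tau$, so this bound
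implies \eqref{eq:main2}. In particular, it covers all $\zeta\le N^{1/4}$.

It remains to treat the case $\lambda_j\le\zeta$ with $s_j>1/(2\varepsilon)$, where
a rough bound is enough. Let $\nu_0\le\nu_1\le\dots$ be the eigenvalues of $\cK$
on $\cF_+$. Since $\omega_p\le2p^2$, we have $\mu_j\le2\nu_j$. The inequalities
$A\ge\frac18\cK_R\ge\frac18\min(\cK,R^2)$ and $A\ge\cK-CN$ give
\[
\alpha_j\ge\max\big\{\tfrac18\min(\nu_j,R^2),\;\nu_j-CN\big\}\ge\nu_j/8 .
\]
Therefore $\lambda_j$ and $\mu_j$ both lie in $[0,16\alpha_j]$, and
\[
|\lambda_j-\mu_j|\le16\alpha_j\le32\,\varepsilon\alpha_j^2
\le32\,\varepsilon(\zeta+2\tau)^2 .
\]
This completes the proof of \eqref{eq:main2}. \qed

\appendix

\section{The Scattering Solution and the Green Function}\label{app}

We use the following standard facts \cite[Appendix C]{LSSY}. The minimizer $f$ in
\eqref{eq:a} is radial, satisfies $0\le f\le1$ and $(-2\Delta+V)f=0$, and equals
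$\log(|x|/\fa)/\log(b/\fa)$ for $r_0\le|x|\le b$. We continue it by this formula to
$|x|>b$. Then $u(x)=(4\pi)^{-1}\log(b/\fa)f(e^Nx)$.

\begin{proof}[Proof of Lemma \ref{lm:scat}]
The function $\rho=V_Nu=2\Delta u$ is radial, non-negative, square integrable and
supported in the disk $D=\{|x|\le r_0e^{-N}\}$. The divergence theorem gives
$\int\rho=1$, and thus $|\widehat\rho(p)|\le\widehat\rho(0)=1$. On $\bR^2$ we have
\[
4\pi u=\log|\cdot|*\rho+N-\log\fa,
\]
because the difference of the two sides is harmonic and, by Newton's theorem,
vanishes outside $D$. Comparing with \eqref{eq:G} and \eqref{eq:g}, we get
\begin{equation}\label{eq:key}
u+\tfrac12\,G*\rho=g_0^{-1}+\cO(e^{-N})\qquad\text{on }D .
\end{equation}
Integrating \eqref{eq:key} against $\rho$ proves i).

For ii), let $G_\kappa(x)=\sum_{0<|p|\le\kappa}e^{ip\cdot x}/p^2$ and define
\[
w_\kappa=-\frac{g_\kappa}2\,(G-G_\kappa)*\rho
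=-g_\kappa\sum_{|p|>\kappa}\frac{\widehat\rho(p)}{2p^2}\,e^{ip\cdot x}.
\]
Since $\rho\in L^2$, we have $w_\kappa\in H^2(\Lambda)$. Since
$|\widehat\rho(p)|\le1$, we have $\|w_\kappa\|_2\le C/(N\kappa)$. The bounds
$\|\nabla\delta_\kappa\|_\infty\le C\kappa^3$ and
$\|\nabla G_\kappa\|_\infty\le C\kappa$ imply that
$\delta_\kappa*\rho=\delta_\kappa+\cO(\kappa^3e^{-N})$ on $\Lambda$ and that
$G_\kappa*\rho=G_\kappa(0)+\cO(\kappa e^{-N})$ on $D$. With \eqref{eq:key} and
$g_\kappa^{-1}=g_0^{-1}-G_\kappa(0)/2$, we obtain
\begin{align*}
-2\Delta w_\kappa&=g_\kappa\delta_\kappa-g_\kappa\rho+\cO(\kappa^3e^{-N})
&&\text{on }\Lambda,\\
w_\kappa&=-1+g_\kappa u+\cO(\kappa e^{-N})&&\text{on }D .
\end{align*}
We multiply the second line by $V_N$ and add it to the first. Since $V_Nu=\rho$
and $\kappa\le N^8$, this proves ii).

For iii), recall that the mean of $\log|\cdot-n|$ over the circle with center $y$
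and radius $t$ is $\log\max(t,|y-n|)$. In particular, the mean of $G$ over this
circle is continuous in $y$. Its Fourier coefficients $J_0(t|p|)/p^2$, $p\ne0$,
are summable, because $|J_0(r)|\le Cr^{-1/2}$. Hence $\sum_{p\neq0}J_0(t|p|)/p^2$
is the mean of $G$ over $|x|=t$. The function
\[
G(x)-\frac{|x|^2}4+\frac1{2\pi}\log|x|
+\frac1{2\pi}\sum_{n\in\bZ^2:\,0<|n|<t+1}\log\frac{|x-n|}{|n|}
\]
is harmonic for $|x|<t+1$, and its value at the origin is $c_G$. The mean value
property gives
\[
c_G=\sum_{p\ne0}\frac{J_0(t|p|)}{p^2}-\frac{t^2}4+\frac{\log t}{2\pi}
+\frac1{2\pi}\sum_{n\in\bZ^2:\,0<|n|<t}\log\frac t{|n|}\,,
\]
which is iii).
\end{proof}

\end{document}
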